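\documentclass[11pt]{amsart}
\usepackage{amsfonts, amsthm, amsmath, amssymb}
\usepackage[top=1in,bottom=1in,left=1in,right=1in]{geometry}
\usepackage{hyperref}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ch}{\operatorname{ch}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{One proof for 51 constructions of the Moonshine module}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short uniform proof of Carnahan's theorem that cyclic orbifolds exchange the non-Fricke elements of the Monster with the fixed-point free automorphisms of the Leech lattice that have no massless states. Anomalous automorphisms are included. We find the weight one spaces of the orbifolds from a single residue identity, and we recognize the Moonshine module by a descent to the involution $-1$. The proof uses no Borcherds products and no tables of conjugacy classes.
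\end{abstract}

\maketitle

\tableofcontents

\subsection{Introduction}

In this paper, we give a uniform proof of the main theorem of \cite{C18}, which relates the Moonshine module $V^\natural$ to the Leech lattice vertex operator algebra $V_\Lambda$. If $V$ is either of these and $g$ is an automorphism of finite order, the cyclic orbifold construction produces a vertex operator algebra $V/g$ with a distinguished automorphism $g^*$. The theorem makes two assertions:
\begin{enumerate}
\item If $g$ is a non-Fricke element of the Monster $\bM$, then $V^\natural/g \cong V_\Lambda$, and $g^*$ lifts a fixed-point free isometry of $\Lambda$ with no massless states.
\item If $\sigma$ is a fixed-point free isometry of $\Lambda$ with no massless states, and $\tilde\sigma$ is its lift to $V_\Lambda$, which is unique up to conjugation, then $V_\Lambda/\tilde\sigma \cong V^\natural$ and $\tilde\sigma^*$ is non-Fricke.
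\end{enumerate}

The case $\sigma=-1$ is the construction of $V^\natural$ in \cite{FLM88}, and the general picture was proposed in \cite{T93}. The isometries of order $3$ were treated in \cite{CLS16}, and those of odd prime order in \cite{ALY17}, using the orbifold theory of \cite{vEMS}. Carnahan's proof of the full theorem goes through the classes one at a time. It uses the Borcherds products of \cite{GM2} and the results of \cite{GM4} to read the weight one space of $V^\natural/g$ from an eta product for the McKay-Thompson series of $g$. A table of 38 eta products then gives the first assertion. The second follows by matching that table, and Tuite's table of 13 anomalous classes, with the classes of the Conway group. As far as we know, this is the only earlier proof that covers every case. For example, the classification of generalised deep holes of rank zero in \cite{MS23} is based on it.

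Our proof has two steps. First, we multiply the twisted trace functions of $V$ by torsion values of the Weierstrass $\wp$-function and add them up. The result is a modular form of weight $2$, so its constant term vanishes. This gives the first assertion in a few lines, and shows that $V_\Lambda/\tilde\sigma$ has no vectors of weight one. Second, we fix $W = V_\Lambda/\tilde\sigma$, and choose an automorphism of $V_\Lambda$ of least order whose fixed-point subalgebra embeds in $W$. The duplication formula for the second Bernoulli polynomial forces this order to be $2$, so $W$ is the vertex operator algebra of \cite{FLM88}. We do not assume the uniqueness conjecture for $V^\natural$. The Conway-Norton conjecture, proved in \cite{B92}, is needed only to translate the word ``non-Fricke'' and to check that the orbifolds of $V^\natural$ are defined.

Several of the ideas come from earlier work. Our residue identity is a version of the dimension formula of \cite{MS23}, which extends a formula of \cite{M94} and is proved by pairing with an Eisenstein series of weight $2$, in the manner of \cite{B99}. We prove it from scratch, in a form that allows anomalies and is symmetric in $V$ and $V/g$. The definition of anomalous orbifolds is from \cite{GM4} and \cite{C18}. The recognition of $V^\natural$ by an involution whose orbifold is $V_\Lambda$ appears in \cite{LY07}, and the passage from an isometry $\sigma$ of odd prime order to $-\sigma$ is the main idea of \cite{ALY17}. What we add is the descent, which reduces every order to $2$, and the observation that the symmetric identity replaces the remaining computations.

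\subsection{Overview}

In section \ref{sect:defs}, we state the general results on holomorphic vertex operator algebras that we use.
In section \ref{sect:conditions}, we recall the ``no massless states'' and non-Fricke conditions.
In section \ref{sect:orbifolds}, we define cyclic orbifolds and compare the orbifolds by an automorphism and by its powers.
In section \ref{sect:residue}, we prove the residue identity.
In section \ref{sect:duality}, we carry out the descent and prove the two assertions, as Theorem \ref{thm:main}.

\section{Holomorphic vertex operator algebras and their fixed points} \label{sect:defs}

We write $e(x) = e^{2\pi i x}$, and $q = e(\tau)$ for $\tau$ in the upper half-plane $\fH$. In this paper, a \emph{holomorphic} vertex operator algebra is one that is simple, rational, $C_2$-cofinite, of CFT type and of central charge $24$, and that is its own only irreducible module. Subalgebras and embeddings are required to preserve the conformal vector. For a module $M$ and an automorphism $g$ of $V$, we put $\ch M = \Tr(q^{L_0-1}|M)$ and $T_g(\tau) = \Tr(gq^{L_0-1}|V)$.

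\begin{prop} \label{prop:dichotomy}
Suppose that $X$ is holomorphic, and that some automorphism of finite order fixes no nonzero vector of $X_1$. Then $X_1 = 0$ or $X \cong V_\Lambda$.
\end{prop}
\begin{proof}
By Theorem 3 of \cite{DM04b}, either $X \cong V_\Lambda$ or the Lie algebra $X_1$ is semisimple, possibly zero. A finite order automorphism of a nonzero semisimple Lie algebra fixes a nonzero vector \cite{BM55}.
\end{proof}

Let $V$ be holomorphic, and let $g$ be an automorphism of order $n$. By \cite{DLM00}, there is a unique irreducible $g$-twisted module $V(g)$, and its character is proportional to $T_g(-1/\tau)$. Its weights lie in $\frac{t}{n^2} + \frac{1}{n}\bZ$ for an integer $t$ that is determined modulo $n$ (see section 5 of \cite{vEMS}). One calls $g$ \emph{anomaly-free} if $n$ divides $t$, and in that case we take $t=0$. We call $g$ \emph{positive} if $V(g^a)$ has positive lowest weight whenever $g^a \neq 1$.

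The following theorem is the foundation of cyclic orbifold theory. It is contained in sections 3--5 of \cite{vEMS}, which build on \cite{M15} and \cite{CM16}. The uniqueness in the last part is Proposition 5.3 of \cite{DM04a}.

\begin{thm} \label{thm:ems}
Let $V$ be holomorphic, and let $g$ be a positive automorphism of order $n$.
\begin{enumerate}
\item The fixed-point subalgebra $V^g$ is rational and $C_2$-cofinite. Its irreducible modules $V^\alpha$ are simple currents, indexed by an abelian group $D$ of order $n^2$. Their weights modulo $\bZ$ define a non-degenerate quadratic form $Q$ on $D$, with bilinear form $\alpha\cdot\beta = Q(\alpha+\beta)-Q(\alpha)-Q(\beta)$.
\item There are generators $x,y$ of $D$, with $y$ of order $n$, such that $V^{by}$ is the $e(b/n)$-eigenspace of $g$ on $V$, and
\[ V(g^a) = \bigoplus_{b \in \bZ/n\bZ} V^{ax+by}, \qquad Q(ax+by) = \frac{a^2t}{n^2} + \frac{ab}{n}. \]
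\item The characters $\chi_\alpha = \ch V^\alpha$ are holomorphic on $\fH$, and $\chi_\alpha(-1/\tau) = \frac{1}{n}\sum_{\beta \in D} e(-\alpha\cdot\beta)\chi_\beta(\tau)$.
\item If $Q$ vanishes on a subgroup $I$, then $V^I = \bigoplus_{\alpha \in I} V^\alpha$ has a structure of simple vertex operator algebra extending $V^g$, unique up to isomorphism. It is holomorphic if and only if $|I| = n$.
\end{enumerate}
\end{thm}

Every holomorphic $W$ that contains $V^g$ has the form $V^I$. Indeed, by the fusion rules, the isotypic decomposition of $W$ over $V^g$ is a $D$-grading. Its degree zero part is $V^g$, because $\dim W_0 = 1$. Now apply the quantum Galois theory of \cite{DM97} to the character group of $D$: the nonzero homogeneous parts are irreducible over $V^g$, and their degrees form a subgroup $I$. The weights of $W$ are integers, so $Q$ vanishes on $I$.

\section{No massless states and the non-Fricke condition} \label{sect:conditions}

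Let $B_2(\lambda) = \lambda^2-\lambda+\frac16$ be the second Bernoulli polynomial.

\begin{defn}
Let $\sigma$ be a finite order operator on a finite dimensional complex vector space, with eigenvalues $e(\lambda_1),\ldots,e(\lambda_r)$, where $0 \leq \lambda_j < 1$. Its \emph{vacuum energy} is
\[ E(\sigma) = -\frac14 \sum_{j=1}^r B_2(\lambda_j). \]
For an automorphism $g$ of a holomorphic vertex operator algebra $V$, we write $E(g)$ for the vacuum energy of $g$ on $V_1$. In particular, $E(g) = 0$ if $V_1 = 0$.
\end{defn}

The duplication formula $B_2(\lambda) + B_2(\lambda+\frac12) = \frac12 B_2(2\lambda)$, applied with $0 \leq \lambda < \frac12$, gives
\begin{equation} \label{eq:duplication}
E(\sigma) + E(-\sigma) = \tfrac12 E(\sigma^2).
\end{equation}

The action on $(V_\Lambda)_1 = \Lambda\otimes\bC$ maps $\Aut V_\Lambda$ onto the isometry group $O(\Lambda)$, with kernel the torus $\Hom(\Lambda,\bC^\times)$ \cite{DN99}. The finite subgroup $O(\hat\Lambda) \subset \Aut V_\Lambda$ of \cite{FLM88} also maps onto $O(\Lambda)$, and contains a central involution $\theta$ lifting $-1$. An isometry $\sigma$ is \emph{fixed-point free} if it fixes no nonzero vector. As is known \cite{LS17}, all lifts of such a $\sigma$ are conjugate. To see this, note that conjugation by an element $u$ of the torus multiplies a lift by $u\,\sigma(u)^{-1}$. Every element of the torus has this form, since $1-\sigma$ is invertible on its Lie algebra.

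The twisted modules of $V_\Lambda$ are known explicitly, and every finite order automorphism of $V_\Lambda$ is positive (see \cite{DL96} and section 3.1 of \cite{MS23}). If $g$ lifts a fixed-point free isometry $\sigma$, then the lowest weight of $V_\Lambda(g)$ is
\begin{equation} \label{eq:weight}
\frac14\sum_{j=1}^{24} \lambda_j(1-\lambda_j) = 1 + E(\sigma).
\end{equation}
Following Tuite, we say that $\sigma$ has \emph{no massless states} if $E(\sigma) > 0$. In terms of the Frame shape $\prod k^{a_k}$ of $\sigma$, we have $E(\sigma) = -\frac{1}{24}\sum a_k/k$, so this is the condition used in \cite{C18}.

The Moonshine module is the sum of $V_\Lambda^\theta$ and the part of $V_\Lambda(\theta)$ of integral weight. It satisfies $V^\natural_1 = 0$ and $\Aut V^\natural = \bM$ \cite{FLM88}. By \cite{CN79} and \cite{B92}, each $T_g$ for $g \in \bM$ is a Hauptmodul, of some level $M \geq |g|$, and there are two possibilities. If $g$ is \emph{Fricke}, then $T_g(-1/\tau) = \pm T_g(\tau/M)$. If $g$ is \emph{non-Fricke}, then $T_g$ has no pole at the cusp $0$. Thus $g$ is non-Fricke exactly when $T_g(-1/\tau)$ has no negative powers of $q$. The lowest weight of $V^\natural(g)$ is $1-1/M$ in the first case and at least $1$ in the second, so every element of $\bM$ is positive.

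\section{Orbifolds with and without anomaly} \label{sect:orbifolds}

Let $V$ be holomorphic, let $g$ be a positive automorphism of order $n$, and keep the notation of Theorem \ref{thm:ems}. Put
\[ h = \frac{n}{\gcd(n,t)}, \qquad s = \frac{t}{\gcd(n,t)}, \qquad N = nh, \qquad y^* = hx - sy. \]
Then $s$ is prime to $h$, and $t/n^2 = s/N$. We compute $Q(y^*) = 0$, $y^*\cdot x = s/n$ and $y^*\cdot y = h/n$. By non-degeneracy, $y^*$ has order $n$.

\begin{defn} (\cite{C18}, Definition 3.3)
The \emph{cyclic orbifold} $V/g$ is the holomorphic vertex operator algebra $V^{\langle y^*\rangle}$. The automorphism $g^*$ acts on $V^{ky^*}$ by $e(k/n)$.
\end{defn}

Note that $(V/g)^{g^*} = V^g$. If $g$ is anomaly-free, then $N = n$ and $y^* = x$. If $g$ is the involution $\theta$, we obtain $V_\Lambda/\theta \cong V^\natural$.

In \cite{C18}, the definition is phrased using the following re-indexing, called unrolling. Let $H \subset (\bZ/N\bZ)^2$ be the subgroup of pairs $(a,b)$ with $b \equiv sa \pmod h$, and define
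\[ \pi: H \to D, \qquad \pi(a,b) = ax + \frac{b-sa}{h}\,y. \]
This is well defined because $ny = ny^* = 0$. It is surjective, and $Q(\pi(a,b)) = ab/N$. Put $V^{a,b} = V^{\pi(a,b)}$ for $(a,b) \in H$, and $V^{a,b} = 0$ otherwise. Then
\begin{equation} \label{eq:axes}
V = \bigoplus_{b \in \bZ/N\bZ} V^{0,b}, \qquad V/g = \bigoplus_{a \in \bZ/N\bZ} V^{a,0},
\end{equation}
where $g$ acts on $V^{0,b}$ by $e(b/N)$, and $g^*$ acts on $V^{a,0}$ by $e(a/N)$.

\begin{prop} \label{prop:modular}
The characters $F_{a,b} = \ch V^{a,b}$ satisfy $F_{-a,-b} = F_{a,b}$, and
\[ F_{a,b}(\tau+1) = e\Big(\frac{ab}{N}\Big)F_{a,b}(\tau), \qquad F_{a,b}(-1/\tau) = \frac1N \sum_{c,d \in \bZ/N\bZ} e\Big(-\frac{ad+bc}{N}\Big)F_{c,d}(\tau). \]
\end{prop}
\begin{proof}
The formula for $\tau+1$ follows from the weights. The subgroup $H$ has index $h$, so $\ker\pi$ has order $h$. Since $\ker \pi$ is orthogonal to $H$ for the form $(ad+bc)/N$, we have $H = (\ker\pi)^\perp$. Now take the last sum over one coset of $\ker\pi$ at a time. It vanishes if $(a,b) \notin H$, and otherwise it becomes the sum in Theorem \ref{thm:ems}(3). Applying the formula twice gives $F_{-a,-b} = F_{a,b}$.
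\end{proof}

For the descent, we need two standard properties of anomaly-free orbifolds.

\begin{prop} \label{prop:recognition}
Let $W$ be a holomorphic vertex operator algebra containing $V^g$. If no nontrivial eigenspace of $g$ on $V$ occurs in $W$ as a $V^g$-module, then $g$ is anomaly-free and $W \cong V/g$. Otherwise, $V^{g^d}$ embeds in $W$ for some divisor $d>1$ of $n$.
\end{prop}
\begin{proof}
Write $W = V^I$ with $|I| = n$, and let $d$ be the order of $I \cap \langle y\rangle$. Then $W$ contains $V^{\langle (n/d)y\rangle} = V^{g^d}$. The first hypothesis says that $d = 1$. In that case $I$ maps isomorphically onto $D/\langle y\rangle$, so $I$ is generated by some $x+by$. The equation $Q(x+by) = 0$ shows that $n$ divides $t$. Taking $t=0$, it gives $I = \langle x\rangle$.
\end{proof}

In particular, if $g$ is anomaly-free, then so is every generator of $\langle g\rangle$, and all generators have isomorphic orbifolds.

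\begin{prop} \label{prop:stages}
If $g$ is anomaly-free and $d$ divides $n$, then $g^d$ is anomaly-free. Moreover, $V/g$ and $V/g^d$ have automorphisms of order $d$ with isomorphic fixed-point subalgebras.
\end{prop}
\begin{proof}
Here $D = \langle x\rangle \times \langle y\rangle$, and $Q$ vanishes on the subgroup $I = \langle dx, (n/d)y\rangle$ of order $n$. The algebra $V^I$ contains $V^{g^d}$. The other eigenspaces of $g^d$ on $V$ are sums of modules $V^{by}$ with $by \notin I$, so they do not occur in $V^I$. By Proposition \ref{prop:recognition}, $g^d$ is anomaly-free and $V^I \cong V/g^d$. The groups $\langle x\rangle/\langle dx\rangle$ and $I/\langle dx\rangle$ are cyclic of order $d$. They grade $V/g$ and $V^I$ respectively, and so define automorphisms of order $d$, each with fixed-point subalgebra $V^{\langle dx\rangle}$.
\end{proof}

\section{Weight one spaces from a residue} \label{sect:residue}

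We keep the notation of section \ref{sect:orbifolds}. For positive integers $a$ and $b$, let
\[ m(a,b) = \dim V^{a,-b}_{1-ab/N} \]
be the coefficient of $q^{-ab/N}$ in $F_{a,-b}$. Only finitely many of these non-negative integers are nonzero.

\begin{thm} \label{thm:residue}
Let $V$ be holomorphic, let $g$ be a positive automorphism, and put $W = V/g$. Then
\begin{align}
\tfrac{1}{24}\dim W_1 + N E(g) + \sum_{a,b>0} b\,m(a,b) &= 1, \label{eq:first} \\
\tfrac{1}{24}\dim V_1 + N E(g^*) + \sum_{a,b>0} a\,m(a,b) &= 1. \label{eq:second}
\end{align}
Furthermore, for $k>0$, the coefficient of $q^{-k/N}$ is $m(1,k)$ in $T_g(-1/\tau)$, and $m(k,1)$ in $T_{g^*}(-1/\tau)$.
\end{thm}
\begin{proof}
We will use only \eqref{eq:axes} and Proposition \ref{prop:modular}. Replacing $F_{a,b}$ by $F_{b,a}$ preserves the transformation laws, exchanges $(V,g)$ with $(W,g^*)$, and exchanges $m(a,b)$ with $m(b,a)$. It therefore suffices to prove \eqref{eq:first} and the claim about $T_g$.

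Put $\zeta = e(1/N)$ and $Z_{a,j} = \sum_{b \in \bZ/N\bZ} \zeta^{jb}F_{a,b}$. Proposition \ref{prop:modular} gives
\[ Z_{-a,-j} = Z_{a,j}, \qquad Z_{a,j}(\tau+1) = Z_{a,a+j}(\tau), \qquad Z_{a,j}(-1/\tau) = Z_{j,-a}(\tau). \]
Since $T_g = Z_{0,1}$, we have $T_g(-1/\tau) = \sum_b F_{1,b}(\tau)$. The power $q^{-k/N}$ can occur only in $F_{1,-k}$, which proves the claim about $T_g$.

For nonzero $(a,j) \in (\bZ/N\bZ)^2$, let $P_{a,j}(\tau) = (2\pi i)^{-2}\wp(\frac{a\tau+j}{N})$, where $\wp$ is the Weierstrass function of the lattice $\bZ\tau+\bZ$. Then $P_{a,j}(\tau+1) = P_{a,a+j}(\tau)$ and $P_{a,j}(-1/\tau) = \tau^2P_{j,-a}(\tau)$. Hence
\[ G = \sum_{(a,j) \neq (0,0)} Z_{a,j}P_{a,j} \]
has weight $2$ for $SL_2(\bZ)$, and is holomorphic on $\fH$ and meromorphic at the cusp. The residue theorem for $G\,d\tau$ shows that the constant term of $G$ is zero.

To compute this term, put $\phi(u) = u/(1-u)^2 = \phi(1/u)$ and $E_2 = 1-24\sum_{k>0}\phi(q^k)$. The Fourier expansion of $\wp$ (\cite{S94}, Theorem I.6.2) reads
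\[ P_{a,j} = \frac{E_2}{12} + \sum_{k \equiv a \bmod N} \phi(\zeta^jq^{k/N}). \]
For $(a,j) = (0,0)$, the right side equals $\frac{1}{12}$ once the term $k=0$ is omitted. Thus $G = G_1+G_2+G_3$, where
\[ G_1 = \frac{E_2}{12}\sum_{a,j}Z_{a,j}, \qquad G_2 = \sum_{j \neq 0}\phi(\zeta^j)Z_{0,j} - \frac{Z_{0,0}}{12}, \qquad G_3 = \sum_{k \in \bZ\setminus\{0\}}\sum_j \phi(\zeta^jq^{k/N})Z_{k,j}, \]
and $a$ and $j$ run over $\bZ/N\bZ$.

We have $\sum_{a,j}Z_{a,j} = N\ch W$. So $G_1$ has constant term $\frac{N}{12}(\dim W_1-24)$.

For $G_2$, we use the identity
\[ \sum_{j=1}^{N-1}\zeta^{jb}\phi(\zeta^j) - \frac{1}{12} = -\frac{N^2}{2}B_2(b/N) \qquad (0 \leq b \leq N). \]
Each side takes the same value at $b=0$ as at $b=N$. Each side also has second difference $-1$ for $0<b<N$, because $\zeta^j-2+\zeta^{-j} = 1/\phi(\zeta^j)$. So the two sides differ by a constant, which is zero since each sums to $-N/12$ over $0 \leq b<N$. It follows that the constant term of $G_2$ is $-\frac{N^2}{2}\sum_{b=0}^{N-1}B_2(b/N)\dim V_1^{0,b} = 2N^2E(g)$.

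In $G_3$, the indices $k$ and $-k$ contribute equally. Expanding $\phi(u) = \sum_{b>0}bu^b$ and summing over $j$, we obtain $G_3 = 2N\sum_{a,b>0}b\,q^{ab/N}F_{a,-b}$. Its constant term is $2N\sum_{a,b>0}b\,m(a,b)$.

Adding the three constant terms and dividing by $2N$ gives \eqref{eq:first}.
\end{proof}

\begin{rem}
When $g \neq 1$ is anomaly-free, averaging \eqref{eq:first} over the generators of $\langle g\rangle$ gives the dimension formula of \cite{MS23}. For us, the useful point is that the same integers $m(a,b)$ occur in both \eqref{eq:first} and \eqref{eq:second}, with positive coefficients. If one of the two sums vanishes, then so does the other.
\end{rem}

\section{Orbifolds of Leech and Moonshine} \label{sect:duality}

We first apply Theorem \ref{thm:residue} on each side of the duality.

\begin{prop} \label{prop:to-leech}
Let $V$ be holomorphic with $V_1 = 0$, and let $g$ be a positive automorphism such that $T_g(-1/\tau)$ has no negative powers of $q$. Then $V/g \cong V_\Lambda$, and $g^*$ lifts a fixed-point free isometry with vacuum energy $1/N$.
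\end{prop}
\begin{proof}
Put $W = V/g$. If $W_1 = 0$, then \eqref{eq:second} reads $\sum a\,m(a,b) = 1$. This forces $m(1,b) = 1$ for some $b$, contrary to the hypothesis on $T_g$. So $W_1 \neq 0$. Since $W_1^{g^*} = V_1^g = 0$, Proposition \ref{prop:dichotomy} gives $W \cong V_\Lambda$, and $g^*$ is fixed-point free on $\Lambda$. Now $\dim W_1 = 24$ and $E(g) = 0$, so \eqref{eq:first} shows that all $m(a,b)$ vanish. Then \eqref{eq:second} reads $NE(g^*) = 1$.
\end{proof}

\begin{prop} \label{prop:from-leech}
Let $g$ be a finite order automorphism of $V_\Lambda$ lifting the isometry $\sigma$. Then $(V_\Lambda/g)_1 = 0$ if and only if $\sigma$ is fixed-point free and $E(\sigma)>0$. In that case $E(\sigma) = 1/N$, and $T_{g^*}(-1/\tau)$ has no negative powers of $q$.
\end{prop}
\begin{proof}
Put $W = V_\Lambda/g$, so that $W_1^{g^*} = (\Lambda\otimes\bC)^\sigma$. If $\sigma$ is fixed-point free and $E(\sigma)>0$, then \eqref{eq:first} gives $\dim W_1<24$, and Proposition \ref{prop:dichotomy} gives $W_1 = 0$. Conversely, suppose that $W_1 = 0$. Then $\sigma$ is fixed-point free and $E(g^*) = 0$, so \eqref{eq:second} shows that all $m(a,b)$ vanish. This proves the claim about $T_{g^*}$, and \eqref{eq:first} reads $NE(\sigma) = 1$.
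\end{proof}

The values $\pm 1/N$ of the vacuum energy were observed class by class in \cite{T93}. Knowing the exact value $1/N$ is what makes the descent work.

\begin{prop} \label{prop:descent}
Let $W$ be holomorphic with $W_1 = 0$. If $V_\Lambda^g$ embeds in $W$ for some automorphism $g$ of finite order, then $W \cong V^\natural$.
\end{prop}
\begin{proof}
Among all such $g$, choose one of least order $n$, and let $\sigma$ be its image in $O(\Lambda)$. By Proposition \ref{prop:recognition} and minimality, $g$ is anomaly-free and $W \cong V_\Lambda/g$. Since $W_1 = 0$, the isometry $\sigma$ is fixed-point free, and in particular $n>1$. If $n=2$, then $\sigma=-1$, so $g$ is conjugate to $\theta$ and $W \cong V^\natural$. We assume $n>2$ and derive a contradiction.

Minimality has the following consequence.
\begin{itemize}
\item[($*$)] If $X$ is holomorphic, $u$ is an automorphism of $X$ of order less than $n$, and $X^u$ embeds in $W$, then $X_1 = 0$.
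\end{itemize}
Indeed, $X_1^u = 0$, so by Proposition \ref{prop:dichotomy} the only alternative is $X \cong V_\Lambda$. This would contradict the choice of $g$.

Let $0<j<n$ and $d = \gcd(j,n)$. By Proposition \ref{prop:stages}, $g^d$ is anomaly-free, and $V_\Lambda/g^d$ has an automorphism of order $d<n$ whose fixed-point subalgebra embeds in $W$. So $(V_\Lambda/g^d)_1 = 0$ by ($*$). The same holds for $g^j$, since it generates $\langle g^d\rangle$. Proposition \ref{prop:from-leech} now gives
\begin{equation} \label{eq:powers}
\sigma^j \text{ is fixed-point free and } E(\sigma^j) = \frac{\gcd(j,n)}{n} \qquad (0<j<n).
\end{equation}
Substituting the cases $j=1$ and $j=2$ into \eqref{eq:duplication}, we find
\begin{equation} \label{eq:minus}
E(-\sigma) = \begin{cases} 0 & n \text{ even}, \\ -\frac{1}{2n} & n \text{ odd}. \end{cases}
\end{equation}

Suppose that $n$ is even. Then $\sigma^{n/2}$ is a fixed-point free involution, so it equals $-1$. Thus $-\sigma = \sigma^{1+n/2}$, where $1+n/2<n$. By \eqref{eq:powers} we have $E(-\sigma)>0$, contradicting \eqref{eq:minus}.

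Suppose that $n$ is odd. After conjugation, we may assume that $g$ lies in $O(\hat\Lambda)$, and hence commutes with $\theta$. Then $k = \theta g$ has order $2n$. It lifts $-\sigma$, which is fixed-point free because $\sigma$ has odd order. By \eqref{eq:weight} and \eqref{eq:minus}, the lowest weight of $V_\Lambda(k)$ is $1-\frac{1}{2n}$, so $k$ is anomaly-free. As $k^2 = g^2$ generates $\langle g\rangle$, we have $V_\Lambda/k^2 \cong W$. By Proposition \ref{prop:stages}, $V_\Lambda/k$ has an involution whose fixed-point subalgebra embeds in $W$. So $(V_\Lambda/k)_1 = 0$ by ($*$). Proposition \ref{prop:from-leech} gives $E(-\sigma)>0$, again contradicting \eqref{eq:minus}.
\end{proof}

\begin{thm} \label{thm:main} (\cite{C18}, Theorem 4.5)
\begin{enumerate}
\item Let $g \in \bM$ be non-Fricke. Then $V^\natural/g \cong V_\Lambda$, and the isometry of $\Lambda$ induced by $g^*$ is fixed-point free and has no massless states.
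\item Let $\sigma$ be a fixed-point free isometry of $\Lambda$ with no massless states. Then the lifts of $\sigma$ to $V_\Lambda$ form a single conjugacy class. For any lift $\tilde\sigma$, we have $V_\Lambda/\tilde\sigma \cong V^\natural$, and $\tilde\sigma^*$ is non-Fricke.
\end{enumerate}
\end{thm}
\begin{proof}
The first part is Proposition \ref{prop:to-leech} for $V = V^\natural$. For the second, we saw in section \ref{sect:conditions} that the lifts are conjugate, and they have finite order since one of them lies in $O(\hat\Lambda)$. By Proposition \ref{prop:from-leech}, $V_\Lambda/\tilde\sigma$ has no vectors of weight one. It contains $V_\Lambda^{\tilde\sigma}$, so it is isomorphic to $V^\natural$ by Proposition \ref{prop:descent}. The last claim of Proposition \ref{prop:from-leech} says that $\tilde\sigma^*$ is non-Fricke.
\end{proof}

Since Proposition \ref{prop:to-leech} did not assume that $V$ is the Moonshine module, we also obtain a characterization.

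\begin{cor}
Let $V$ be holomorphic with $V_1 = 0$. If $V$ has a positive automorphism $g$ such that $T_g$ has no pole at the cusp $0$, then $V \cong V^\natural$.
\end{cor}
\begin{proof}
By Proposition \ref{prop:to-leech}, $V$ contains $V^g \cong V_\Lambda^{g^*}$. Apply Proposition \ref{prop:descent}.
\end{proof}

\begin{rem}
Suppose that $\sigma$ is fixed-point free and $E(\sigma) \leq 0$. Then Propositions \ref{prop:from-leech} and \ref{prop:dichotomy} give $V_\Lambda/\tilde\sigma \cong V_\Lambda$. This statement is attributed to M\"oller in section 7 of \cite{C18}.
\end{rem}

\end{document}
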